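\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\Loc}{\mathrm{C}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[The Gromoll--Meyer theorem on non-compact manifolds]{An elementary proof of the Gromoll--Meyer\\ theorem on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asselle and Mazzucchelli showed that a complete Riemannian manifold without close conjugate points at infinity has infinitely many closed geodesics if the Betti numbers of its free loop space in degrees above the dimension are unbounded. We give a short finite dimensional proof. It needs no Palais--Smale condition and no iteration formula for the index, and it quotes no result from degenerate Morse theory. For closed manifolds it is a self-contained proof of the theorem of Gromoll and Meyer.
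\end{abstract}

\maketitle

\section{Introduction}

Does every closed Riemannian manifold of dimension at least two carry infinitely many closed geodesics? The basic result on this question is due to Gromoll and Meyer \cite{GM69b}: for a simply connected manifold the answer is yes if the free loop space has unbounded Betti numbers. By the work of Vigu\'e-Poirrier and Sullivan \cite{VS76}, this covers all such manifolds whose rational cohomology is not generated by a single element. Solutions for the spheres and for the other simply connected compact symmetric spaces of rank one, which escape this criterion, were announced in the recent preprints \cite{Ope26, CDZ26}.

On a non-compact manifold, loops can slide off to infinity while their length decreases, and there may be no closed geodesic. Positive results were obtained by Thorbergsson \cite{Tho78}, by Bangert \cite{Ban80} for surfaces, and more recently by Dey \cite{Dey23}. Benci and Giannoni \cite{BG92} introduced a penalization of the energy, and used it to find a closed geodesic when the curvature is asymptotically non-positive and the loop space has homology in a large enough degree. Asselle and Mazzucchelli \cite{AM17} replaced the curvature assumption with the following weaker one.

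\begin{defn}\label{d:conj}
A Riemannian manifold $(M,g)$ is \textbf{without close conjugate points at infinity} if to each $\ell>0$ one can associate a compact set $K_\ell\subset M$ with this property: along a geodesic $\zeta:[0,1]\to M$ that avoids $K_\ell$ and has length at most $\ell$, no point $\zeta(t)$ with $t\in(0,1]$ is conjugate to $\zeta(0)$.
\end{defn}

They proved the next two theorems, of which the second is the main one. Here $\Lambda M$ is the free loop space, homology has coefficients in an arbitrary fixed field, closed geodesics are non-constant, and two of them are geometrically distinct if their images differ.

\begin{thm}[\cite{AM17}]\label{t:existence}
Let $(M,g)$ be complete, of dimension $n$, and without close conjugate points at infinity. If $\Hom_d(\Lambda M)\neq0$ for some $d>n$, then $(M,g)$ has a closed geodesic.
\end{thm}

\begin{thm}[\cite{AM17}]\label{t:multiplicity}
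Let $(M,g)$ be complete, connected, of dimension $n$, and without close conjugate points at infinity. If $\sup_{d>n}\dim\Hom_d(\Lambda M)=\infty$, then $(M,g)$ has infinitely many geometrically distinct closed geodesics.
\end{thm}

The purpose of this note is to give a simpler proof. We keep the plan of \cite{AM17}: penalize the energy, check that the critical points near infinity are invisible in degrees $d>n$, and bound the contribution of the iterates of each closed geodesic. In \cite{AM17} this plan is carried out on a Hilbert manifold, and rests on three substantial inputs: the Palais--Smale theory of \cite{BG92}, Bott's iteration theory \cite{Bot56}, and Gromoll and Meyer's theory of degenerate critical orbits \cite{GM69a,GM69b}. We use none of them. The first becomes unnecessary on broken geodesics, and the other two are replaced as follows.

\begin{itemize}
\item A count of dimensions compares the Morse index with the index for fixed endpoints (Lemma~\ref{l:index}). This disposes of the critical points near infinity. Since the index for fixed endpoints is superadditive, the same count shows that boundedly many iterates matter in each degree (Lemma~\ref{l:few}).

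\item We attach to a critical circle a direct limit of cohomology groups of its neighborhoods, and compare the circles of different iterates as a whole, by one application of the Morse lemma with parameters (Lemmas~\ref{l:shift} and~\ref{l:periodic}). There is no reduction to a characteristic submanifold. There is also no passage to a slice transverse to the circle and back, a delicate step in the usual treatments \cite[Section~3]{BL10}, \cite[Section~3]{AM18}.
\end{itemize}

What we take for granted is basic algebraic topology and the material of Milnor's book \cite{Mil63}, recalled where it is used. Since a closed manifold satisfies Definition~\ref{d:conj} with $K_\ell=M$, the argument includes a full proof of the Gromoll--Meyer theorem.

Several of the ideas have earlier sources. Comparing the periodic index with the one for fixed endpoints is classical, see \cite{BTZ82}; the second half of Lemma~\ref{l:index} is \cite[Lemma~2.1]{AM17}, here with a shorter proof. Making the unwanted critical points non-degenerate goes back to \cite{MP75}, and is done in the present setting in \cite{AM18}. Local invariants defined as limits over neighborhoods appear in \cite{KS90,KP19}. The idea of comparing an iterate with a lower one that carries the same periodic Jacobi fields is Gromoll and Meyer's, and Lemma~\ref{l:shift} is a version of their shifting theorem. Its counterparts for Hamiltonian systems, including the role of parity and the use of cyclic symmetry in finite dimension, can be found in \cite{GG10,HHM17}.

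\section{Preliminaries}

From now on $(M,g)$ is a complete connected Riemannian manifold of dimension $n$, and geodesics have constant speed.

\subsection{The penalized energy}\label{ss:energy}

On $\Lambda M=W^{1,2}(\R/\Z,M)$ we consider the energy $E(\zeta)=\int_0^1|\dot\zeta|^2\,\diff t$. Call an arc \textbf{short} if its length is less than the injectivity radius at its initial point. For $k\geq2$, let $\U_k\subset\Lambda M$ be the open set of loops $\zeta$ all of whose arcs $\zeta|_{[i/k,(i+1)/k]}$ are short, and let $\Lambda_k\subset\U_k$ consist of those for which these arcs are geodesics. The vertices $x_i=\zeta(i/k)$ identify $\Lambda_k$ with an open subset of $M^{\Z/k\Z}$, which we equip with the product metric. On it the energy is the smooth function $k\sum_i\dist(x_i,x_{i+1})^2$.

Replacing each arc $\zeta|_{[i/k,(i+s)/k]}$ with the short geodesic that has the same endpoints gives the usual strong deformation retraction $r_s$, $s\in[0,1]$, of $\U_k$ onto $\Lambda_k$, see \cite[\S16]{Mil63} or \cite[Section~3]{BL10}. It does not increase $E$ and does not move $\zeta(0)$.

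For a smooth function $f:M\to[0,\infty)$, the \textbf{penalized energy} is
\[
E_f(\zeta)=E(\zeta)+f(\zeta(0)).
\]

\begin{lem}\label{l:compact}
Let $f$ be proper and $\ell>0$. For all large $k$, the set $\{E_f\leq\ell^2\}$ is contained in $\U_k$ and has compact intersection with $\Lambda_k$.
\end{lem}

\begin{proof}
A loop in this set starts in the compact set $\{f\leq\ell^2\}$ and has length at most $\ell$. By completeness, all these loops lie in one compact set $B\subset M$. Their arcs $\zeta|_{[i/k,(i+1)/k]}$ have length at most $\ell/\sqrt k$, so they are short once $\ell/\sqrt k$ is below the minimum of the injectivity radius on $B$. The intersection with $\Lambda_k$ is then the closed subset of $B^{\Z/k\Z}$ defined by $k\sum_i\dist(x_i,x_{i+1})^2+f(x_0)\leq\ell^2$.
\end{proof}

\subsection{Morse indices}\label{ss:indices}

To a critical point $x$ of a smooth function $F$ on a finite dimensional manifold we associate the interval
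\[
I(F,x)=\big[\ind(F,x),\ \ind(F,x)+\nul(F,x)\big],
\]
where $\ind$ and $\nul$ are the index and the nullity of the Hessian.

Let $\zeta$ be a critical point of $F=E_f|_{\Lambda_k}$. We recall three standard consequences of the variation formulas and of the index theorem \cite[\S\S12--16]{Mil63}.
\begin{itemize}
\item[(a)] The curve $\zeta|_{[0,1]}$ is a geodesic. If $f$ vanishes near $\zeta(0)$, then $\zeta$ is a closed geodesic or a constant loop.
\item[(b)] Let $j(\zeta)$ be the index of the index form of $\zeta|_{[0,1]}$ on the vector fields vanishing at both ends. It equals the number of $t\in(0,1)$ with $\zeta(t)$ conjugate to $\zeta(0)$, counted with multiplicity. On the submanifold of $\Lambda_k$ where $x_0=\zeta(0)$, the Hessian of $E$ at $\zeta$ has index $j(\zeta)$, and its nullity is the dimension $\mu(\zeta)\leq n$ of the space of Jacobi fields vanishing at both ends.
\item[(c)] At a closed geodesic $\zeta$, the Hessian of $E|_{\Lambda_k}$ has the same index as the index form on all $1$-periodic vector fields, and its kernel consists of the $1$-periodic Jacobi fields, evaluated at the vertices. Thus $I(\zeta):=I(E|_{\Lambda_k},\zeta)$ does not depend on $k$, and is constant along the circle $S^1\cdot\zeta$ of time translates of $\zeta$.
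\end{itemize}

\begin{lem}\label{l:index}
We have $I(F,\zeta)\subset[j(\zeta),j(\zeta)+2n]$. If no point $\zeta(t)$ with $t\in(0,1]$ is conjugate to $\zeta(0)$, then $I(F,\zeta)\subset[0,n]$.
\end{lem}

\begin{proof}
The submanifold in (b) has codimension $n$, and $F-E$ is constant on it. The index is the largest dimension of a subspace on which the Hessian is negative definite, and index plus nullity is the largest dimension of one on which it is negative semi-definite. Hence
\[
j(\zeta)\leq\ind(F,\zeta),\qquad \ind(F,\zeta)+\nul(F,\zeta)\leq j(\zeta)+\mu(\zeta)+n.
\]
Without conjugate points, $j(\zeta)=\mu(\zeta)=0$.
\end{proof}

\subsection{Local cohomology}

Let $F$ be a continuous function and $Z\subset F^{-1}(c)$ a compact set. Its \textbf{local cohomology} is
\[
\Loc^*(F,Z)=\varinjlim_{U\supset Z}\ \Hom^*\big(U,\,U\cap\{F<c\}\big),
\]
the limit being taken over the open neighborhoods of $Z$. It depends only on the germ of $F$ along $Z$, and is additive under disjoint unions. By the Morse lemma, the local cohomology of a non-degenerate critical point vanishes except in the degree given by the index.

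In the rest of this subsection $F$ is a smooth function on a finite dimensional manifold $X$. An \textbf{isolated critical set} is a compact set of critical points that lies in one level of $F$ and has a neighborhood containing no further critical point.

\begin{lem}\label{l:morse}
\textup{(i)} The local cohomology of an isolated critical set is finite dimensional.

\textup{(ii)} Let $b$ be a regular value such that $\{F\leq b\}$ is compact, and let $Z_1,\dots,Z_s$ be disjoint isolated critical sets in $\{F<b\}$. If $d\notin I(F,x)$ for every other critical point $x\in\{F<b\}$, then
\[
\dim\Hom_d(\{F<b\})\leq\sum_{i=1}^s\dim\Loc^d(F,Z_i).
\]
\end{lem}

\begin{proof}
For (i), we can alter $F$ away from the given set so that it becomes proper and bounded below. So in both cases we have a compact regular sublevel $\{F\leq b\}$ containing the given sets $Z_i$.

The other critical points in this sublevel form a compact set $R$. Take a function $\chi$ equal to $1$ near $R$ and compactly supported in $\{F<b\}\setminus\bigcup Z_i$. Replace $F$ with $F+\chi\,(G-F)$, where $G$ is a Morse function $C^2$-close to $F$ on the support of $\chi$ \cite[Corollary~6.8]{Mil63}. This changes neither $\{F<b\}$ nor the germs along the $Z_i$. The set $R$ is replaced by finitely many non-degenerate critical points close to it. By continuity of the eigenvalues of the Hessian, each of them has index in one of the original intervals $I(F,x)$, $x\in R$. In case (ii), their local cohomology therefore vanishes in degree $d$.

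Now $F$ has finitely many critical values below $b$. Let $c$ be one of them, $Z$ the set of all critical points at level $c$, and $a<c<a'\leq b$ such that $[a,a']$ contains no other critical value. We claim that
\begin{equation}\label{e:level}
\Hom^*(\{F<a'\},\{F<a\})\cong\Loc^*(F,Z).
\end{equation}
The left side is finite dimensional, as both sublevels are interiors of compact manifolds with boundary. So the claim gives (i), and it gives (ii) by the exact sequences of the successive pairs of sublevels.

Let $\phi_t$ be the negative gradient flow of $F$. It pushes every compact subset of $\{F<c\}$ into $\{F<a\}$, so we may replace $a$ with $c$ in \eqref{e:level}. The open sets
\[
W_t=\{F<c\}\cup\phi_t(\{F<a'\}),\qquad t\geq0,
\]
contain $Z$ and decrease with $t$, and $\phi_t$ is a homotopy inverse of the inclusion $(W_t,\{F<c\})\subset(W_0,\{F<c\})$. The compact sets $\phi_t(\{F\leq a'\})\cap\{F\geq c\}$ decrease to $Z$: a backward orbit that stays in $F^{-1}[c,a']$ accumulates on $Z$, hence lies at level $c$ and is stationary. Thus every neighborhood $U$ of $Z$ satisfies $W_t\subset U\cup\{F<c\}$ for large $t$. By excision,
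\[
\Loc^*(F,Z)=\varinjlim_U\Hom^*(U\cup\{F<c\},\{F<c\})=\varinjlim_t\Hom^*(W_t,\{F<c\}),
\]
and the last group is $\Hom^*(W_0,\{F<c\})$. This proves \eqref{e:level}.
\end{proof}

Suppose now that $F$ is invariant under an isometry $\tau$ of a Riemannian metric on $X$. Let $Y$ be the submanifold of fixed points of $\tau$, $\nu$ its normal bundle, and $Z\subset Y$ an embedded circle of critical points of $F$. At a point of $Z$, the Hessian operator commutes with $\diff\tau$, and so preserves the tangent and the normal space of $Y$.

\begin{lem}\label{l:shift}
Assume that along $Z$ the kernel of the Hessian is tangent to $Y$, and that the bundle $\nu^-\subset\nu|_Z$ spanned by its negative eigenvectors in $\nu$ is orientable. Then $\Loc^*(F,Z)\cong\Loc^{*-\lambda}(F|_Y,Z)$, where $\lambda$ is the rank of $\nu^-$.
\end{lem}

\begin{proof}
Near $Z$ we identify $X$ with $\nu$ by the exponential map. Along $Y$ the gradient of $F$ is fixed by $\diff\tau$, hence tangent to $Y$. Taylor's formula then reads
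\[
F(y,v)=F(y)+\langle A(y,v)v,v\rangle,
\]
with $A(y,v)$ symmetric and smooth in $(y,v)$. By assumption $A_0=A(y,0)$ is invertible for $y$ near $Z$. Its positive and negative eigenspaces give a splitting $\nu=\nu^+\oplus\nu^-$ over a tubular neighborhood of $Z$ in $Y$. There $\nu^-$ is trivial, since an orientable bundle over a circle is trivial. Following Palais \cite{Pal63}, we define $B=(A_0^{-1}A)^{1/2}$ by the binomial series, so that $B^{\mathsf T}A_0B=A$. In the fiber coordinate $w=|A_0|^{1/2}Bv$ we get
\[
F(y,w)=F(y)+|w_+|^2-|w_-|^2 .
\]

Let $c=F(Z)$. A basis of neighborhoods of $Z$ is formed by the sets $V=\{y\in U,\ |w_\pm|<\epsilon\}$, where $U$ is a small neighborhood of $Z$ in $Y$ on which $F<c+\epsilon^2$. Consider the open subsets of $\nu^-|_U=U\times\R^\lambda$ given by
\[
S=\{F(y)-|w|^2<c\}\ \subset\ S'=\{F(y)<c\ \text{ or }\ w\neq0\}.
\]
The dilations $w\mapsto tw$, $t\geq1$, preserve both, and push every compact subset of $S'$ into $S$. Hence $\Hom^*(S',S)=0$, and
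\begin{align*}
\Hom^*(V,V\cap\{F<c\})&\cong\Hom^*(U\times\R^\lambda,S)\\
&\cong\Hom^*(U\times\R^\lambda,S')\cong\Hom^{*-\lambda}(U,U\cap\{F<c\}).
\end{align*}
The first isomorphism is obtained by contracting $w_+$ to $0$ and by excision, as $S$ contains $\{|w|\geq\epsilon\}$. The last one is the K\"unneth formula for the product of the pairs $(U,U\cap\{F<c\})$ and $(\R^\lambda,\R^\lambda\setminus\{0\})$. All three are compatible with shrinking $V$, so we can pass to the limit.
\end{proof}

\subsection{Iterated closed geodesics}

Write $\zeta^m(t)=\zeta(mt)$. In this subsection $\gamma\in\Lambda M$ is a prime closed geodesic, that is, not of the form $\zeta^m$ with $m>1$. We also regard it as a $1$-periodic geodesic $\R\to M$, and set $Z_m=S^1\cdot\gamma^m$.

\begin{lem}\label{l:few}
For $d>n$, the number of $m\geq1$ such that $d\in I(\gamma^m)$ is bounded independently of $d$.
\end{lem}

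\begin{proof}
If no point $\gamma(t)$ with $t>0$ is conjugate to $\gamma(0)$, this number is zero by Lemma~\ref{l:index}. Otherwise $j(\gamma^p)\geq1$ for some $p$. Vector fields along $\gamma$ supported in $[0,m]$ are orthogonal, for the index form, to those supported in $[m,m+p]$. Therefore
\[
j(\gamma^{m+p})\geq j(\gamma^m)+j(\gamma^p)>j(\gamma^m),
\]
and $m\mapsto j(\gamma^m)$ is injective on each residue class modulo $p$. By Lemma~\ref{l:index}, $d\in I(\gamma^m)$ forces $d-2n\leq j(\gamma^m)\leq d$. This happens for at most $(2n+1)p$ values of $m$.
\end{proof}

Whenever $Z_m\subset\Lambda_k$, restriction gives an isomorphism
\begin{equation}\label{e:discretize}
\Loc^*(E,Z_m)\cong\Loc^*(E|_{\Lambda_k},Z_m).
\end{equation}
Indeed, $r_s$ fixes $Z_m$ and does not increase $E$, and every neighborhood of $Z_m$ contains the images under all the $r_s$ of a smaller one. So $r_1$ induces the inverse map on the direct limits.

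\begin{lem}\label{l:periodic}
There is an integer $N\geq1$ such that, for every $m\geq1$, the groups $\Loc^*(E,Z_m)$ and $\Loc^*(E,Z_{\gcd(m,N)})$ are isomorphic up to a shift in degree.
\end{lem}

\begin{proof}
The Jacobi fields along $\gamma:\R\to M$ that admit some positive integer period form a finite dimensional vector space. Let $N$ be an \emph{even} common period of a basis. Given $m$, put $q=\gcd(m,N)$. An $m$-periodic Jacobi field is also $N$-periodic, hence $q$-periodic.

Fix $k$ with $Z_1\subset\Lambda_k$, so that $Z_m\subset X:=\Lambda_{mk}$. The translation $\sigma(\zeta)=\zeta(\cdot+1/m)$ permutes the vertices cyclically. It is an isometry of $X$ that preserves $E$, fixes each point of $Z_m$, and satisfies $\sigma^m=\mathrm{id}$. The map $\zeta\mapsto\zeta^{m/q}$ identifies $\Lambda_{qk}$ with the set $Y$ of fixed points of $\tau=\sigma^q$. It sends $Z_q$ to $Z_m$ and multiplies $E$ by the constant $(m/q)^2$. In view of \eqref{e:discretize}, it remains to check the two hypotheses of Lemma~\ref{l:shift}.

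Let $x\in Z_m$ and $T=\diff\sigma(x)$. By (c), the kernel of the Hessian at $x$ corresponds to the $m$-periodic Jacobi fields $J$ along $\gamma$, on which $T$ acts by $J\mapsto J(\cdot+1)$. These fields are $q$-periodic, so the kernel is fixed by $T^q$ and is tangent to $Y$.

The operator $T-T^{-1}$ is skew-symmetric. It commutes with $T^q$ and with the Hessian, so it preserves $\nu^-_x$. A vector in its kernel is fixed by $T^2$ and by $T^m$. Since $N$ is even, $\gcd(2,m)$ divides $q$, so such a vector is fixed by $T^q$ and is tangent to $Y$. Thus $\langle(T-T^{-1})\,\cdot\,,\cdot\,\rangle$ is a symplectic form on $\nu^-_x$. It depends continuously on $x$, and orients $\nu^-$.
\end{proof}

\section{Proofs of the Theorems}

Each image of a closed geodesic carries at most two prime closed geodesics up to time translation, one for each direction. Both theorems will follow from the next inequality.

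\begin{prop}\label{p:inequality}
Let $(M,g)$ be without close conjugate points at infinity. Suppose that, up to time translation, its prime closed geodesics are $\gamma_1,\dots,\gamma_r$, where $0\leq r<\infty$. Then, for every $d>n$,
\begin{equation}\label{e:main}
\dim\Hom_d(\Lambda M)\leq\sum_{i=1}^r\ \sum_{m\,:\,d\in I(\gamma_i^m)}\dim\Loc^d(E,S^1\cdot\gamma_i^m).
\end{equation}
\end{prop}

\begin{proof}
It suffices to bound the dimension of an arbitrary finite dimensional subspace $V\subset\Hom_d(\Lambda M)$. The classes in $V$ are represented by cycles in one compact set $P\subset\Lambda M$. Fix $\ell>0$ with $\ell^2>\max_PE$. Choose a smooth proper function $f:M\to[0,\infty)$ that vanishes on a neighborhood of the following compact sets: the base points of the loops in $P$, the images of the $\gamma_i$, and the set of points at distance at most $\ell$ from $K_\ell$.

Take $k$ as in Lemma~\ref{l:compact}, set $F=E_f|_{\Lambda_k}$, and pick a regular value $b$ of $F$ with $\max_PE<b<\ell^2$. The sublevel $\{F\leq b\}$ is compact, and $r_s$ deforms $P$ into $\{F<b\}$. Hence
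\[
\dim V\leq\dim\Hom_d(\{F<b\}).
\]

A critical point $\zeta\in\{F<b\}$ is a geodesic loop of length less than $\ell$. If $\zeta(0)$ is at distance more than $\ell$ from $K_\ell$, then $\zeta$ avoids $K_\ell$, and $I(F,\zeta)\subset[0,n]$ by Definition~\ref{d:conj} and Lemma~\ref{l:index}. The same inclusion holds if $\zeta$ is constant. In the remaining case $f$ vanishes near $\zeta(0)$, so $\zeta$ lies on one of the finitely many circles $S^1\cdot\gamma_i^m$ of energy less than $b$. These circles are contained in $\Lambda_k$, and $F=E$ near them; in particular they are isolated critical sets of $F$. Now apply Lemma~\ref{l:morse}(ii) to those among them for which $d\in I(\gamma_i^m)$, and use \eqref{e:discretize}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:existence}}

Passing to a component whose loop space has non-zero homology in degree $d$, we may assume that $M$ is connected. If there were no closed geodesic, Proposition~\ref{p:inequality} would apply with $r=0$ and give $\Hom_d(\Lambda M)=0$. \qed

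\subsection{Proof of Theorem~\ref{t:multiplicity}}

Suppose that there are only finitely many geometrically distinct closed geodesics, so that \eqref{e:main} holds. Each circle $S^1\cdot\gamma_i^m$ is then an isolated critical set of $E|_{\Lambda_k}$ for large $k$. By Lemma~\ref{l:morse}(i) and \eqref{e:discretize}, its local cohomology is finite dimensional. By Lemma~\ref{l:periodic}, the total dimensions of these groups take only finitely many values, so the terms of the sum in \eqref{e:main} have a common bound. By Lemma~\ref{l:few}, the number of terms is bounded independently of $d>n$. Therefore $\sup_{d>n}\dim\Hom_d(\Lambda M)<\infty$, contrary to the hypothesis. \qed

\end{document}
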